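\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=16cm,textheight=23cm,centering]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{construction}{\bf Construction}
\newtheorem{assumption}{\bf Assumption}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\sA}{\mathsf A}
\newcommand{\sH}{\mathsf H}
\newcommand{\eps}{\varepsilon}

\title{\bf Cross-intersection without peeling: short proofs of Erd\H{o}s--Ko--Rado and Hilton--Milner type theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

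\begin{document}
\maketitle

\begin{abstract}
Wen and Lv recently used an iterative peeling procedure to prove a product Erd\H{o}s--Ko--Rado theorem for weakly $(r,t)$-spread families. We replace the iteration by one counting inequality. Let $\cS$ and $\cT$ be families of sets of size at most $k$, each consisting of minimal $t$-covers of the other. Then the number of $(t+a)$-sets in $\cS$ times the number of $(t+c)$-sets in $\cT$ is at most $(ek)^{a+c}$. Summing a slightly sharper form of this bound proves their theorem for all $r\ge2ek$, in place of $r\ge2e\max\{(t+2)^2,k^2/(k-t)\}$.

The same inequality gives short proofs of their max-min and product versions of the Hilton--Milner--Frankl theorem, including the description of the extremal pairs.
\end{abstract}

\section{Introduction}

Write $[n]=\{1,\ldots,n\}$, and let $\binom{\Omega}{k}$ be the family of $k$-subsets of a finite set $\Omega$. Families $\cF$ and $\cG$ are \emph{cross $t$-intersecting} if $|F\cap G|\ge t$ whenever $F\in\cF$ and $G\in\cG$. When this holds with $\cG=\cF$, we call $\cF$ \emph{$t$-intersecting}. A family is \emph{non-trivial} if no $t$-set lies in all its members.

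By the Erd\H{o}s--Ko--Rado theorem \cite{EKR}, in the exact form due to Frankl \cite{F76} and Wilson \cite{W}, a $t$-intersecting subfamily of $\binom{[n]}k$ has at most $\binom{n-t}{k-t}$ members once $n\ge(t+1)(k-t+1)$. The largest non-trivial ones were found by Hilton and Milner \cite{HM}, Frankl \cite{F78}, and Ahlswede and Khachatrian \cite{AK}.

Wen and Lv \cite{WL} obtained versions of both results for pairs of families by adapting the peeling procedure of Kupavskii and Zakharov \cite{KZ}. Their algorithm shrinks all sets as far as possible, discards the largest ones, and starts again. The proofs then divide according to the round in which it stops. In this paper we show that it is enough to shrink once. We give self-contained proofs of their first main result \cite[Theorem 1.3]{WL} and of their two Hilton--Milner type theorems \cite[Theorems 1.5 and 1.7]{WL}.

\subsection{The Erd\H{o}s--Ko--Rado theorem for spread families}

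For a family $\cA$ and a set $S$, put $\cA[S]=\{A\in\cA:S\subseteq A\}$ and $\Delta_s(\cA)=\max_{|S|=s}|\cA[S]|$. Following Kupavskii \cite{K}, we call $\cA$ \emph{weakly $(r,t)$-spread} if $\Delta_{t+a}(\cA)\le r^{-a}\Delta_t(\cA)$ for all $a\ge0$.

\begin{theorem}\label{thm:ekr}
Let $k\ge\ell>t\ge1$ and $r\ge2ek$. Let $\cA\subseteq\binom\Omega k$ and $\cB\subseteq\binom\Omega\ell$ be non-empty and weakly $(r,t)$-spread. If $\cF\subseteq\cA$ and $\cG\subseteq\cB$ are cross $t$-intersecting, then
\[
|\cF||\cG|\le\Delta_t(\cA)\Delta_t(\cB).
\]
Equality holds if and only if $\cF=\cA[X]$ and $\cG=\cB[X]$ for a $t$-set $X$ with $|\cA[X]|=\Delta_t(\cA)$ and $|\cB[X]|=\Delta_t(\cB)$.
\end{theorem}

The case $\cA=\cB$, $\cF=\cG$ is part (i) of \cite[Theorem 1.3]{WL}, which Kupavskii \cite{K} had obtained with a larger constant. Part (ii) of that theorem is the statement above under the stronger hypothesis $r\ge2e\max\{(t+2)^2,k^2/(k-t)\}$. Our hypothesis is optimal up to a constant factor for all $k$ and $t$ (see Section \ref{sec:remarks}).

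\subsection{Large non-trivial pairs}

Let $k\ge t+2\ge4$ and $n\ge2k$. There are two standard pairs of non-trivial cross $t$-intersecting families in $\binom{[n]}k$.

\begin{construction}
Let $|X|=t$, $|U|=|V|=k+1$, $X\subseteq U\cap V$ and $|U\cap V|\ge t+2$. Put
\[
\cH(X,U,V)=\Big\{F\in\tbinom{[n]}k:X\subseteq F,\ F\cap(V\setminus X)\ne\emptyset\Big\}\cup\big\{U\setminus\{y\}:y\in X\big\}.
\]
We call $(\cH(X,U,V),\cH(X,V,U))$ a \emph{Hilton--Milner pair}. Both of its families have size
\[
\sH=\binom{n-t}{k-t}-\binom{n-k-1}{k-t}+t.
\]
\end{construction}

\begin{construction}
For $|Z|=t+2$, put $\cA(Z)=\{F\in\binom{[n]}k:|F\cap Z|\ge t+1\}$. We call $(\cA(Z),\cA(Z))$ a \emph{Frankl pair}. Both of its families have size
\[
\sA=(t+2)\binom{n-t-1}{k-t-1}-(t+1)\binom{n-t-2}{k-t-2}.
\]
\end{construction}

The next result is \cite[Theorem 1.5]{WL}. Its counterpart for $t=1$ is due to M\"ors \cite{M} and F\"uredi \cite{Fu}.

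\begin{theorem}\label{thm:min}
Let $k\ge t+2\ge4$ and $n\ge t+(k-t)\max\{30(t+2),2ek\}$. If $\cF,\cG\subseteq\binom{[n]}k$ are cross $t$-intersecting and $\cF\cup\cG$ is non-trivial, then
\[
\min\{|\cF|,|\cG|\}\le\max\{\sA,\sH\}.
\]
If equality holds, then $(\cF,\cG)$ is a Hilton--Milner pair or a Frankl pair.
\end{theorem}

Frankl and Wang \cite{FW} determined the maximum product for $n\ge4(t+2)^2k^2$ and $k\ge5$. Wen and Lv \cite[Theorem 1.7]{WL} proved the following for $n\ge t+\max\{15(t+2)^2(k-t),10k^2\}$, a range contained in the one below.

\begin{theorem}\label{thm:prod}
Let $k\ge t+2\ge4$ and $n\ge t+(k-t)\max\{15(t+2)^2,10k\}$. Let $\cF,\cG\subseteq\binom{[n]}k$ be non-trivial and cross $t$-intersecting.
\begin{itemize}
\item[\rm(i)] If $k\ge2t+2$, then $|\cF||\cG|\le\sH^2$, with equality exactly for Hilton--Milner pairs.
\item[\rm(ii)] If $k\le2t+1$, then $|\cF||\cG|\le\sA^2$, with equality exactly for Frankl pairs.
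\end{itemize}
\end{theorem}

Wu and Zhang \cite{WZ} have since solved the product problem for all $n\ge(t+1)(k-t+1)$, by a considerably longer argument involving shifting, exchanges of generating sets and a spectral inequality. Theorems \ref{thm:min} and \ref{thm:prod} follow easily from their result, so for these two theorems our contribution is the proof alone.

\subsection{Approach and organization}

Our starting point is a pair of families of minimal $t$-covers, called a fingerprint in \cite{WL}. We count its members by the branching argument of Erd\H{o}s and Lov\'asz \cite{EL}. This argument underlies the $t$-cover method \cite{CLW}, and Frankl and Wang \cite[Lemma 4.2]{FW} applied it to minimal $t$-covers of cross $t$-intersecting families. Estimating a product piece by piece, while keeping track of the $t$-covering number of each piece, is an idea that Wen and Lv use within the peeling procedure in \cite{WL2}.

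The point added here is that peeling is then unnecessary. A layer with large $t$-covering number gives many choices at the start of its own branching, but it makes equally many steps cheap in the branching of any opposite layer. These effects offset each other in the product.

Section \ref{sec:layers} contains the resulting inequality and the whole proof of Theorem \ref{thm:ekr}. Theorems \ref{thm:min} and \ref{thm:prod} are proved in Section \ref{sec:hm}, and Section \ref{sec:remarks} contains two remarks.

\section{Minimal $t$-covers and the layer inequality}\label{sec:layers}

A \emph{$t$-cover} of a family is a set that meets each member in at least $t$ points. It is \emph{minimal} if no proper subset is a $t$-cover. We write $\tau_t(\cS)$ for the smallest size of a $t$-cover of $\cS$. Throughout, $b=k-t+1$.

Let $\cF$ and $\cG$ be non-empty cross $t$-intersecting families of sets of size at most $k$. As long as a member of one family has a proper subset that is a $t$-cover of the other family, replace the member by that subset. We arrive at a \emph{reduced pair} $(\cS,\cT)$: each member of either family is a minimal $t$-cover of the other family. Every member of $\cF$ contains a member of $\cS$, and every member of $\cG$ contains a member of $\cT$. For $0\le a\le k-t$, let $\cS_a$ and $\cT_a$ be the \emph{layers} formed by the members of size $t+a$. These layers partition $\cS$ and $\cT$.

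We shall use the following observation repeatedly.

\begin{lemma}\label{lem:branch}
If $|Y\cap T|<t\le|T|$, then there is a set $B$ of size $|T|-t+1$, disjoint from $Y$, that meets every set having at least $t$ points in $T$.
\end{lemma}

\begin{proof}
Take any $B\subseteq T\setminus Y$ of this size. Only $t-1$ points of $T$ lie outside $B$.
\end{proof}

For $0\le a,c\le k-t$, define
\[
p(a,c)=\max_{0\le j\le a}\binom{t+j}{j}(c+1)^jb^{a-j}.
\]

\begin{lemma}[Layer inequality]\label{lem:layer}
For every reduced pair and all $0\le a,c\le k-t$,
\[
|\cS_a||\cT_c|\le p(a,c)\,p(c,a).
\]
\end{lemma}

\begin{proof}
We may assume that both layers are non-empty. Write $\tau_t(\cS_a)=t+i$ and $\tau_t(\cT_c)=t+j$. Each layer consists of $t$-covers of the other, so $0\le i\le c$ and $0\le j\le a$.

We build the members of $\cS_a$ point by point. Each of them contains one of the $\binom{t+i}{i}$ $t$-subsets of a fixed smallest $t$-cover of $\cS_a$, and we start from that subset. Suppose we have reached a proper subset $Y$ of a member of $\cS_a$. By minimality, $Y$ is not a $t$-cover of $\cT$. Lemma \ref{lem:branch} therefore gives at most $b$ points outside $Y$ such that every member of $\cS_a$ contains one of them. If $|Y|<t+j$, then $Y$ is not even a $t$-cover of $\cT_c$, and $c+1$ points suffice. Hence
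\[
|\cS_a|\le\binom{t+i}{i}(c+1)^jb^{a-j},\qquad\text{and symmetrically}\qquad|\cT_c|\le\binom{t+j}{j}(a+1)^ib^{c-i}.
\]
Multiply these bounds and exchange the two binomial coefficients.
\end{proof}

To estimate $p$, put
\[
\theta_c=\max_{j\ge0}\frac{(c+1)^j}{j!}=\frac{(c+1)^c}{c!}.
\]
Then $\theta_0=1$, $\theta_1=2$, $\theta_2=9/2$, and $\theta_c/\theta_{c-1}=(1+1/c)^c<e$ for $c\ge1$. Since $b\le k$, and $\binom{t+j}{j}\le k^j/j!$ for $j\le k-t$, we have
\begin{equation}\label{eq:p}
p(a,c)\le\theta_ck^a,\qquad p(0,c)=1.
\end{equation}
In particular, $|\cS_a||\cT_c|\le(ek)^{a+c}$.

\begin{proof}[\bf Proof of Theorem \ref{thm:ekr}]
We may assume that $\cF$ and $\cG$ are non-empty. Let $(\cS,\cT)$ be a reduced pair obtained from them. If $\cS$ and $\cT$ both contain a $t$-set, then it is the same set $X$, and it lies in every member of $\cS\cup\cT$. Thus $\cF\subseteq\cA[X]$ and $\cG\subseteq\cB[X]$. This gives the bound, with equality exactly in the stated case.

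Otherwise we may suppose that $\cS_0=\emptyset$, as the estimate below is symmetric in the two families. By weak spreadness,
\[
|\cF|\le\Delta_t(\cA)\sum_{a\ge1}|\cS_a|r^{-a},\qquad|\cG|\le\Delta_t(\cB)\sum_{c\ge0}|\cT_c|r^{-c}.
\]
Put $x=k/r\le1/(2e)$. Apply Lemma \ref{lem:layer} and \eqref{eq:p}, separating the terms with $c=0$. As $\theta_a\le2e^{a-1}$ for $a\ge1$, we get
\[
\frac{|\cF||\cG|}{\Delta_t(\cA)\Delta_t(\cB)}
\le\sum_{a\ge1}x^a+\Big(\sum_{a\ge1}\theta_ax^a\Big)^2
\le\frac1{2e-1}+\Big(\frac2e\Big)^2<0.77.\qedhere
\]
\end{proof}

\section{Hilton--Milner type results via layers}\label{sec:hm}

In this section $k\ge t+2\ge4$, and we set
\[
m=k-t,\qquad r=\frac{n-t}{m},\qquad D=\binom{n-t-1}{m-1},\qquad\|\cF\|=\frac{|\cF|}{D}.
\]
The hypotheses of Theorems \ref{thm:min} and \ref{thm:prod} both imply $r\ge\max\{30(t+2),2ek\}$, which we assume from now on. Put
\[
M=\frac{\max\{\sA,\sH\}}{D},\qquad K=\max\{b,t+2\},\qquad x=\frac kr\le\frac1{2e},\qquad\eps=\frac{\max\{b,6(t+1)\}}{r}\le\frac15.
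\]

For $a\ge1$, a $(t+a)$-set lies in at most $r^{1-a}D$ members of $\binom{[n]}k$. Hence, by Lemma \ref{lem:branch}, if $T$ is a $t$-cover of a non-empty family $\cG\subseteq\binom{[n]}k$ and $|Y\cap T|<t\le|Y|$, then
\begin{equation}\label{eq:deg}
\|\cG[Y]\|\le(|T|-t+1)\,r^{t-|Y|}.
\end{equation}
Also $\sA/D\ge t+2-(t+1)/r$, and Bonferroni's inequality gives $\sH/D\ge b-\binom b2/r$. Therefore
\begin{equation}\label{eq:M}
M\ge(1-\eps/2)K\qquad\text{and}\qquad M>3.95.
\end{equation}

\begin{assumption}\label{ass}
The families $\cF,\cG\subseteq\binom{[n]}k$ are non-trivial and cross $t$-intersecting, $(\cS,\cT)$ is a reduced pair obtained from them, and $\sigma=\sum_{a\ge2}|\cS_a|r^{1-a}$.
\end{assumption}

The members of $\cS$ are $t$-covers of $\cG$, and those of $\cT$ are $t$-covers of $\cF$. So non-triviality gives $\cS_0=\cT_0=\emptyset$, and
\begin{equation}\label{eq:split}
\|\cF\|\le|\cS_1|+\sigma,\qquad\|\cG\|\le\sum_{c\ge1}|\cT_c|r^{1-c}.
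\end{equation}
We need two lemmas. The first bounds the contribution of the higher layers. The second settles the case in which $\cS_1$ and $\cT_1$ both have at least three members.

\begin{lemma}\label{lem:tail}
Under Assumption \ref{ass},
\[
\sigma\|\cG\|\le\eps K^2\left(\frac1{1-4x/3}+\frac{\eps}{(1-ex)^2}\right).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:split} and Lemma \ref{lem:layer}, it is enough to bound the sum of $p(a,c)p(c,a)r^{2-a-c}$ over $2\le a\le m$ and $1\le c\le m$. Treating $j=0$, $j=1$ and $j\ge2$ separately in the definition of $p$ gives
\begin{equation}\label{eq:p2}
p(a,c)\le k^{a-2}\max\big\{b^2,\ (c+1)(t+1)b,\ \theta_c(t+1)(t+2)\big\}\qquad(a\ge2).
\end{equation}

For $c=1$, this yields $p(a,1)\le k^{a-2}K\max\{b,2(t+1)\}$. Moreover,
\[
p(1,a)=\max\{b,(a+1)(t+1)\}\le(4/3)^{a-2}\max\{b,3(t+1)\}.
\]
Since $\max\{b,2(t+1)\}\max\{b,3(t+1)\}\le\eps rK$, the term indexed by $(a,1)$ is at most $\eps K^2(4x/3)^{a-2}$.

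For $c\ge2$, we have $b\le\eps r$, $t+1\le\eps r/6$ and $\theta_c\ge\max\{9/2,c+1\}$. So the maximum in \eqref{eq:p2} is at most $\frac29\theta_c\eps rK\le e^{c-2}\eps rK$. The same estimate applies with $a$ and $c$ exchanged, so the term indexed by $(a,c)$ is at most $\eps^2K^2(ex)^{a+c-4}$. Summing the geometric series proves the lemma.
\end{proof}

The three configurations in the next proof also appear in \cite[Section 3]{WL}.

\begin{lemma}\label{lem:three}
Under Assumption \ref{ass}, suppose that $|\cS_1|,|\cT_1|\ge3$. Then $|\cF|+|\cG|\le2\max\{\sA,\sH\}$, and equality is possible only for a Hilton--Milner pair or a Frankl pair.
\end{lemma}

\begin{proof}
Suppose first that $\cS_1\cup\cT_1$ is $t$-intersecting. Take two members $X\cup\{u\}$ and $X\cup\{v\}$ with $|X|=t$, and put $Z=X\cup\{u,v\}$. A member not containing $X$ must be $Z$ minus a point of $X$. If such a member exists, it forces all members containing $X$ to lie in $Z$ as well. Thus one of the following three cases occurs.

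\smallskip
\noindent{\bf Case 1.} $\cS_1\cup\cT_1$ is not $t$-intersecting.

By symmetry, let $S,S'\in\cS_1$ meet in fewer than $t$ points. They have a common $t$-cover of size $t+1$, so $I=S\cap S'$ has size $t-1$. Relabel so that $S=I\cup\{1,2\}$ and $S'=I\cup\{3,4\}$. Every $t$-cover of $\{S,S'\}$ contains one of the four sets
\[
I\cup\{1,3\},\quad I\cup\{2,4\},\quad I\cup\{1,4\},\quad I\cup\{2,3\},
\]
or one of the $t-1$ sets $(S\cup S')\setminus\{y\}$ with $y\in I$, which have size $t+2$.

The only $(t+1)$-sets that meet all four displayed sets in at least $t$ points are $S$ and $S'$. So a third member of $\cS_1$ meets one of the four, say $Y$, in fewer than $t$ points, and \eqref{eq:deg} gives $\|\cG[Y]\|\le2/r$. Hence $\|\cG\|\le3+(t+1)/r<M$. The layer $\cT_1$ contains at least three of the four sets, and two of these meet only in $I$. The same argument therefore gives $\|\cF\|<M$.

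\smallskip
\noindent{\bf Case 2.} All members of $\cS_1\cup\cT_1$ lie in a $(t+2)$-set $Z$.

A set with at most $t$ points in $Z$ meets at most two $(t+1)$-subsets of $Z$ in $t$ points. Thus $\cF,\cG\subseteq\cA(Z)$, and the assertion follows.

\smallskip
\noindent{\bf Case 3.} All members of $\cS_1\cup\cT_1$ contain a $t$-set $X$.

Put $\cG'=\cG\setminus\cG[X]$, which is non-empty. Take three members $X\cup\{y_1\}$, $X\cup\{y_2\}$, $X\cup\{y_3\}$ of $\cS_1$. Every $G\in\cG'$ contains $y_1,y_2,y_3$ and exactly $t-1$ points of $X$, so $|\cG'|\le tD/r$. Moreover, $G\setminus X$ is a $b$-set that meets every member of $\cF[X]$. We claim that
\begin{equation}\label{eq:exchange}
|\cF[X]|+|\cG'|\le\sH.
\end{equation}
Fix one set $B$ of the form $G\setminus X$ with $G\in\cG'$. Exactly $\sH-t$ of the $k$-sets contain $X$ and meet $B$.

Suppose that a different set $B'$ also has this form, and pick $w\in B\setminus B'$. At least $(1-b/r)D$ of the $k$-sets contain $X\cup\{w\}$ and avoid $B'$, and none of them is in $\cF$. As $(1-b/r)D>tD/r\ge|\cG'|$, the inequality \eqref{eq:exchange} holds strictly.

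If there is no such $B'$, then $|\cG'|\le t$, and \eqref{eq:exchange} holds again. Put $V=X\cup B$. Equality requires that $\cF[X]$ consist of all $k$-sets containing $X$ and meeting $B$, and that $\cG'=\{V\setminus\{y\}:y\in X\}$.

Adding \eqref{eq:exchange} to the same inequality with $\cF$ and $\cG$ exchanged gives $|\cF|+|\cG|\le2\sH$. In the case of equality, $\cF=\cH(X,U,V)$ and $\cG=\cH(X,V,U)$ for some $(k+1)$-sets $U,V\supseteq X$. For distinct $y,y'\in X$, the sets $U\setminus\{y\}$ and $V\setminus\{y'\}$ share at least $t$ points, so $|U\cap V|\ge t+2$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:min}]
Suppose that $\|\cF\|,\|\cG\|\ge M$. If a $t$-set $X$ lay in all members of one family, then some member of the other would not contain $X$. By Lemma \ref{lem:branch}, the first family would have size at most $\sH-t$, which is impossible. So we may work under Assumption \ref{ass}. By Lemma \ref{lem:three} and symmetry, it remains to rule out $|\cS_1|\le2$.

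In that case, \eqref{eq:split} gives $\sigma\|\cG\|\ge(M-2)M$. By \eqref{eq:M}, we have $M\ge0.9K$ and $M-2\ge0.48K$. For the latter, use $M>3.95$ when $K=4$, and $M\ge0.9K$ when $K\ge5$. Thus $\sigma\|\cG\|\ge0.432K^2$. But Lemma \ref{lem:tail}, with $x\le1/(2e)$ and $\eps\le1/5$, gives $\sigma\|\cG\|\le0.2(1.33+0.8)K^2=0.426K^2$, a contradiction.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:prod}]
Now $r\ge\max\{15(t+2)^2,10k\}$, so $x,\eps\le0.1$. We work under Assumption \ref{ass}. Suppose first that $|\cS_1|\le2$. We claim that
\begin{equation}\label{eq:first}
|\cS_1|\,\|\cG\|\le(t+1)K.
\end{equation}
This is clear if $\cS_1=\emptyset$. Since $\cF$ is non-trivial, \eqref{eq:deg} gives $\|\cG[X]\|\le b\le K$ for every $t$-set $X$.
\begin{itemize}
\item If $\cS_1=\{S\}$, then every member of $\cG$ contains a $t$-subset of $S$. So $\|\cG\|\le(t+1)K$.
\item If $\cS_1=\{S,S'\}$ and $X=S\cap S'$ has size $t$, then every member of $\cG$ contains $X$ or one of the $t$ sets $(S\cup S')\setminus\{y\}$ with $y\in X$. So $\|\cG\|\le K+t$.
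\item If $\cS_1=\{S,S'\}$ and $|S\cap S'|<t$, then \eqref{eq:deg} with $T=S'$ gives $\|\cG[X]\|\le2$ for each $t$-subset $X$ of $S$. So $\|\cG\|\le2(t+1)$.
\end{itemize}
As $K\ge4$ and $t\ge2$, each bound implies \eqref{eq:first}.

By \eqref{eq:split}, \eqref{eq:first} and Lemma \ref{lem:tail},
\[
\|\cF\|\|\cG\|\le(t+1)K+1.35\,\eps K^2,
\]
whereas $M^2\ge(1-\eps)K^2$ by \eqref{eq:M}. It follows that $\|\cF\|\|\cG\|<M^2$, provided that
\[
2.35\,\eps<1-\frac{t+1}{K}.
\]
If $b\le6(t+1)$, the left side is $14.1(t+1)/r<1/(t+2)$ and the right side is at least $1/(t+2)$. If $b>6(t+1)$, the left side is at most $0.235$ and the right side exceeds $5/6$. So the condition holds.

The case $|\cT_1|\le2$ is symmetric, and in the remaining case we apply Lemma \ref{lem:three} and the AM--GM inequality. Hence $|\cF||\cG|\le\max\{\sA,\sH\}^2$, with equality only for a Hilton--Milner pair or a Frankl pair. These pairs have products $\sH^2$ and $\sA^2$, so it remains to compare $\sA$ with $\sH$.

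If $k\ge2t+2$, then $b\ge t+3$. Bonferroni's inequality, applied to $t+3$ of the $b$ points, gives
\[
\sH/D\ge t+3-\tbinom{t+3}2/r>t+2>\sA/D.
\]
If $k\le2t+1$, then $b\le t+2$. From $\sA=D+(t+1)\binom{n-t-2}{m-1}$ and $\sH=t+\sum_{i=1}^b\binom{n-t-i}{m-1}$ we obtain
\[
\sA-\sH\ge(t+2-b)\binom{n-t-2}{m-1}+(b-2)\binom{n-t-3}{m-2}-t.
\]
The first term exceeds $t$ when $b\le t+1$. The second exceeds $t$ when $b=t+2$, because then $m\ge3$. Thus $\sA>\sH$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\subsection{The spreadness threshold}

Theorem \ref{thm:ekr} fails for $r=k/2$, whatever the values of $k>t\ge1$. For $n=(t+1)b-1$, the family $\binom{[n]}k$ is weakly $(t+1,t)$-spread, and its $t$-intersecting subfamily $\cA(Z)$ has more than $\binom{n-t}{k-t}$ members. For any fixed $r<b$ and large $n$, the family $\cH=\cH(X,U,U)$ is weakly $(r,t)$-spread and $t$-intersecting, yet $|\cH|>\Delta_t(\cH)$. Since $(t+1)+b=k+2$, one of these examples applies. We do not know the best constant between $1/2$ and $2e$.

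\subsection{Results on $t$-diversity}

The paper \cite{WL} also contains results on $t$-diversity (Theorems 1.10, 1.12 and 1.14 there), which we have not reproved. The first of them requires error terms that do not grow with $k-t$, and Lemma \ref{lem:tail} does not provide these. It would be interesting to know whether peeling can be avoided there too.

\end{document}
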